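\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\T}{\mathcal{T}_g^n}

\begin{document}

\title[Higgs bundles and Teichm\"uller space: a short proof]
{A short proof of the Higgs bundle parametrization of
Teichm\"uller spaces of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Ar\'es-Gastesi and Govindarajan parametrized the Teichm\"uller
space of a punctured surface by a family of rank two parabolic Higgs
bundles. We give a short proof of their theorem. The harmonic metrics
come from a scalar equation with constant barriers. A single
inequality, obtained from the divergence theorem, then shows that the
map to Teichm\"uller space is both injective and proper.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[\S 11]{H}, Hitchin obtained Teichm\"uller space from the
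self-duality equations. Simpson \cite{S} developed the theory of these
equations on punctured surfaces, and with it Biswas, Ar\'es-Gastesi and
Govindarajan \cite{BGG} extended Hitchin's result to surfaces with
cusps. The purpose of this note is to give a simpler proof of the main
theorem of \cite{BGG} (Theorem 2.3 in the arXiv version).

We first recall the construction. On a compact Riemann surface of genus
at least two, a holomorphic quadratic differential $a$ defines a stable
Higgs bundle of rank two, whose harmonic metric induces a conformal
metric $h$ on the surface. Hitchin showed that
$$h_a\,=\,a+h+\bar a+a\bar a/h$$
has curvature $-4$, and that these metrics parametrize Teichm\"uller
space. On a surface of genus $g$ with $n$ punctures, $a$ may have simple
poles and the bundle is parabolic. The theorem of \cite{BGG} says that
$h_a$ is then complete with cusps, and that $a\mapsto[h_a]$ is a
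bijection onto the Teichm\"uller space $\T$.

The difficult assertion is the bijectivity, and there are two known
approaches to it. The first starts from a point of $\T$ and constructs a
harmonic map. In \cite{BGG} this is done with Simpson's correspondence,
which includes a noncompact form of Corlette's theorem; see also
\cite[\S 8.1]{BGM}. Lohkamp \cite{L}, extending work of Wolf \cite{Wo},
constructs harmonic diffeomorphisms between punctured surfaces. The
second approach, which is the closest to ours, starts from $a$. Wan
\cite{Wa} solved the scalar equation for $h$ on the disc, and showed that
bounded differentials give quasiconformal harmonic maps. Injectivity then
comes from a uniqueness theorem for harmonic maps, due to Li and Tam
\cite{LT} or, through the Reich--Strebel inequality, to Markovi\'c and
Mateljevi\'c \cite{MM}. Openness is due to Tam and Wan \cite{TW}. For
surfaces of finite type, Markovi\'c \cite{M} estimated the harmonic map
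in terms of the Teichm\"uller distance and deduced an existence theorem.

We also start from $a$, but we replace the uniqueness theorem and the a
priori estimate by one inequality. Regard metrics as functions on the
unit circle bundle $U$ of the Poincar\'e metric. We prove that
\begin{equation}\label{eq:key}
\int_U h_a\,\le\,\int_U\sqrt{h_a\cdot f^*h_a}
\end{equation}
for every quasiconformal map $f$ homotopic to the identity. If
$[h_a]=[h_b]$, two instances of \eqref{eq:key} add up to
$\int_U(\sqrt{h_a}-\sqrt{h_b})^2\le0$, so $a=b$. By Cauchy--Schwarz,
\eqref{eq:key} also bounds $a$ in terms of $[h_a]$. Invariance of domain
finishes the proof.

Thus we never construct a harmonic map into a given surface, or show that
such a map is a diffeomorphism. We need no boundary theory for harmonic
maps, no trajectories of quadratic differentials, and no analysis of a
case of equality. Simpson's existence theorem and norm estimates are not
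used either. We quote only the uniqueness of his metric, in order to
recognize that it is the one we construct. About $\T$ we assume only that
it is a connected manifold of dimension $6g-6+2n$.

Section 2 constructs $h_a$. Its ideas are known: the barriers are as in
\cite{Wa}, the comparison argument is the one used for hyperbolic metrics
by Heins \cite{He}, and the use of the strong maximum principle follows
\cite{H} and \cite{BGG}. Section 3 proves \eqref{eq:key} and the theorem.
The inequality is a first order form, taken in each tangent direction
separately, of the convexity behind Hartman's uniqueness theorem
\cite{Ha}. Comparing $\int|a|$ with an energy and then applying
invariance of domain is Wolf's idea \cite{Wo}, used there for the inverse
map. Our contribution is the reduction of the bijectivity to
\eqref{eq:key}, together with its direct proof.

\section{Hyperbolic metrics for quadratic differentials}

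Fix a compact Riemann surface $\bar X$ of genus $g$ and a set $D$ of $n$
points on it, with $2g-2+n>0$, and put $X=\bar X-D$. Write $K$ for the
canonical bundle of $\bar X$, choose $L$ with $L^2=K$, and put
$\xi=\mathcal O_{\bar X}(D)$. By Riemann--Roch, the space
$$Q\,:=\,H^0(\bar X,K^2\otimes\xi)$$
has real dimension $6g-6+2n$. For $a\in Q$ set
$$E:=(L\otimes\xi)^*\oplus L,\qquad
\theta_a:=\begin{pmatrix}0&1\\ a&0\end{pmatrix}
\in H^0(\bar X,\operatorname{End}(E)\otimes K\otimes\xi).$$
At each point of $D$ the bundle $E$ carries the trivial flag with weight
$1/2$. So a subbundle $N$ has parabolic degree
$\deg N+\frac n2\operatorname{rank}N$.

\begin{lemma}\label{lem:stable}
For every $a\in Q$, the pair $(E,\theta_a)$ has parabolic degree zero and
is stable.
\end{lemma}

\begin{proof}
The first claim holds because $\deg E=-n$. The summand $L$ is not
$\theta_a$-invariant, so an invariant line subbundle $N$ has a nonzero
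projection to $(L\otimes\xi)^*$. Hence $\deg N\le 1-g-n$, and the
parabolic degree of $N$ is at most $1-g-n/2<0$.
\end{proof}

A hermitian metric on $E|_X$, with Chern connection $\nabla$, is
\emph{harmonic} if $\nabla+\theta_a+\theta_a^*$ is flat. It induces the
given parabolic structure if $|s|=|z|^{1/2+o(1)}$ for the nonvanishing
holomorphic sections $s$ of $E$ near each puncture $z=0$. (Tameness is
automatic here, since the eigenvalues of $\theta_a$ are $\pm\sqrt a$.) By
\cite[Main Theorem, p.~755]{S}, a stable parabolic Higgs bundle of
parabolic degree zero has a harmonic metric inducing its parabolic
structure, unique up to a constant factor. Call this metric $H_a$. It
induces a metric $h$ on $\operatorname{Hom}(L,(L\otimes\xi)^*)|_X=T_X$,
which does not depend on the constant. We now construct $H_a$ directly.

We use the same letter for a tensor and for its coefficient in a local
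coordinate, as in $a\,dz^2$ and $h\,dz\,d\bar z$. Let $\sigma$ be the
complete conformal metric of curvature $-4$ on $X$, so that
$(\log\sigma)_{z\bar z}=2\sigma$. In a suitable coordinate at each
puncture,
\begin{equation}\label{eq:cusp}
\sigma\,=\,\frac{|dz|^2}{4|z|^2\log^2|z|}.
\end{equation}
Since $a$ has at most simple poles, the function $|a|_\sigma:=|a|/\sigma$
tends to zero at the punctures. We will solve
\begin{equation}\label{eq:h}
(\log h)_{z\bar z}\,=\,2\,(h-|a|^2/h).
\end{equation}
With $h=e^u\sigma$ and $\Delta:=(2\sigma)^{-1}\partial_z\partial_{\bar z}$,
this reads
\begin{equation}\label{eq:u}
\Delta u\,=\,e^u-1-|a|_\sigma^2\,e^{-u}.
\end{equation}

\begin{lemma}\label{lem:scalar}
Equation \eqref{eq:u} has exactly one smooth bounded solution $u_a\ge0$.
For $a,b\in Q$ we have
$$|u_a-u_b|\,\le\,\delta:=\sup_X\big|\,|a|_\sigma^2-|b|_\sigma^2\,\big|.$$
\end{lemma}

\begin{proof}
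The right side of \eqref{eq:u} is nonpositive at $u=0$ and nonnegative at
$u=M:=\sup|a|_\sigma^2$. The method of sub- and supersolutions \cite{Sa}
therefore gives a solution with $0\le u\le M$ on each smoothly bounded
compact subdomain of $X$. Exhaust $X$ by such domains. By interior
elliptic estimates, a subsequence of these solutions converges to a
smooth solution on $X$ with the same bounds.

Now let $u_a,u_b\ge0$ be any bounded solutions for $a$ and $b$, and put
$w=u_a-u_b$. Where $w>\delta$ we have
$$\Delta w\,\ge\,e^{u_a}-e^{u_b}+(|b|_\sigma^2-|a|_\sigma^2)\,e^{-u_b}
\,\ge\,w-\delta\,>\,0.$$
So $\max(w-\delta,0)$ is subharmonic on $X$. Being bounded, it extends
subharmonically to $\bar X$, and hence is constant. The strict inequality
excludes a positive constant, so $w\le\delta$. Exchanging $a$ and $b$
gives the estimate, and taking $a=b$ gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:metric}
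The metric induced by $H_a$ on $T_X$ is $h=e^{u_a}\sigma$. The tensor
$$h_a\,:=\,a+h+\bar a+a\bar a/h$$
is a Riemannian metric of curvature $-4$, and
$C^{-1}\sigma\le h_a\le C\sigma$ for some constant $C=C(a)$.
\end{lemma}

\begin{proof}
Define $h$ to be $e^{u_a}\sigma$, and give $E|_X=L^*\oplus L$ the metric
for which $h^{-1/4}dz^{-1/2}$, $h^{1/4}dz^{1/2}$ is a unitary frame. In
this frame $\nabla+\theta_a+\theta_a^*$ has connection matrix
$$\begin{pmatrix}A/2&\omega\\ \bar\omega&-A/2\end{pmatrix},\qquad
A=\tfrac12(\partial-\bar\partial)\log h,\qquad
\omega=h^{1/2}dz+\bar a\,h^{-1/2}d\bar z.$$
Flatness means that
\begin{equation}\label{eq:cartan}
d\omega=-A\wedge\omega,\qquad dA=-2\,\omega\wedge\bar\omega.
\end{equation}
The first equation holds because $a$ is holomorphic, and the second is
\eqref{eq:h}. At a puncture, $E$ has the orthogonal holomorphic frame
$z\,dz^{-1/2}$, $dz^{1/2}$. By \eqref{eq:cusp} and the boundedness of
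$u_a$, these sections have norms comparable to
$|z|^{1/2}\,|\log|z||^{\mp1/2}$. So our metric is harmonic and induces
the parabolic structure, which identifies it with $H_a$.

Next we show that $k:=\sup|a|/h<1$. We may assume $a\ne0$. On the
connected surface $X-\{a=0\}$, the function $m=\log(h/|a|)$ tends to
$+\infty$ at every end, so it attains a minimum and is not constant. By
\eqref{eq:h},
$$\Delta m\,=\,2|a|_\sigma\sinh m\,=\,c\,m$$
with $c$ continuous and positive. By the strong maximum principle, a
nonconstant solution of such an equation cannot attain a nonpositive
minimum. Hence $\min m>0$, that is, $k<1$.

Since $h_a=\omega\bar\omega=h\,|dz+(\bar a/h)\,d\bar z|^2$, we get
$(1-k)^2h\le h_a\le4h$. So $h_a$ is a metric comparable to $\sigma$.
Finally, the structure equations of a metric $\omega\bar\omega$ of
curvature $R$ are $d\omega=-A\wedge\omega$, with $A$ imaginary, and
$dA=\frac R2\,\omega\wedge\bar\omega$. Thus \eqref{eq:cartan} gives
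$R=-4$.
\end{proof}

\section{Quadratic differentials for hyperbolic metrics}

A point of $\T$ is represented by a quasiconformal homeomorphism
$\phi:X\to Y$ onto a Riemann surface. Two such maps $\phi,\phi'$ give the
same point if $\phi'\phi^{-1}$ is homotopic to a conformal map. Their
Teichm\"uller distance $d_T$ is the infimum of $\frac12\log\kappa$ over
the $\kappa$-quasiconformal maps homotopic to $\phi'\phi^{-1}$. It is
classical that $\T$ is a connected manifold of real dimension $6g-6+2n$;
see \cite{N}.

Let $X_a$ be the oriented surface $X$ with the complex structure of
$h_a$. Note that $h_0=\sigma$ and $X_0=X$. By Lemma~\ref{lem:metric} the
identity $X\to X_a$ is quasiconformal, so it defines a point
$[h_a]\in\T$. The same lemma shows that $h_a$ is complete and has finite
area. By Gauss--Bonnet, this area is $\frac\pi2(2g-2+n)$.

Let $U$ be the unit circle bundle of $\sigma$. We integrate over $U$ by
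taking the mean on each circle and then integrating against the area form
of $\sigma$. A symmetric $2$-tensor is regarded as a function on $U$, by
evaluating it on $(v,v)$. Its mean on a circle is its $dz\,d\bar z$
coefficient divided by $\sigma$.

A $\kappa$-quasiconformal map $f:X\to X_a$ lies in
$W^{1,2}_{\mathrm{loc}}$ and is differentiable almost everywhere, and the
function $f^*h_a$ is at most $\kappa$ times the Jacobian of $f$ from
$\sigma$ to $h_a$. Therefore
\begin{equation}\label{eq:area}
\int_U f^*h_a\,\le\,\kappa\,\frac\pi2\,(2g-2+n).
\end{equation}

\begin{lemma}\label{lem:key}
Let $a\in Q$, and let $f$ be a quasiconformal homeomorphism of $X$
homotopic to the identity. Then
$$\int_U h_a\,\le\,\int_U\sqrt{h_a\cdot f^*h_a}.$$
\end{lemma}

\begin{proof}
As $f$ is also quasiconformal from $X$ to $X_a$, both integrals are
finite by \eqref{eq:area}. We bound the difference of the integrands
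below by a Lie derivative, and show that the mean of this Lie derivative
is a divergence with no flux at the punctures.

The universal cover of $(X,h_a)$ is the hyperbolic plane. Lifting the
homotopy gives a lift $\tilde f$ which commutes with the deck
transformations. So
$$V(x)\,:=\,\exp_x^{-1}\tilde f(x)$$
descends to a vector field on $X$. Since $\exp_x^{-1}y$ is smooth in
$(x,y)$, the field $V$ is continuous and lies in
$W^{1,2}_{\mathrm{loc}}$.

Let $r$ be the distance from $x$ to $y$. We read off two facts from the
polar form $dr^2+\frac14\sinh^2(2r)\,d\varphi^2$ of the metric. For fixed
$x$, the differential of $y\mapsto\exp_x^{-1}y$ has singular values $1$
and $2r/\sinh2r\le1$. For fixed $y$, the field $x\mapsto\exp_x^{-1}y$ is
minus the gradient of $r^2/2$, whose Hessian has eigenvalues $1$ and
$2r\coth2r\ge1$. By the chain rule, at almost every point,
$$\langle\nabla_vV,v\rangle\,\le\,|df(v)|\,|v|-|v|^2,$$
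where the inner product, the norms and the Levi-Civita connection are
those of $h_a$. In terms of the Lie derivative,
\begin{equation}\label{eq:point}
\tfrac12\,\mathcal L_Vh_a\,\le\,\sqrt{h_a\cdot f^*h_a}\,-\,h_a.
\end{equation}

Locally, write $V=\nu\,\partial_z+\bar\nu\,\partial_{\bar z}$ and
$h_a=a\,dz^2+\eta\,dz\,d\bar z+\bar a\,d\bar z^2$. The $1$-form
$\beta:=h_a(V,\cdot)$ equals $q\,dz+\bar q\,d\bar z$, with
$q=a\nu+\eta\bar\nu/2$. The $dz\,d\bar z$ coefficient of
$\mathcal L_Vh_a$ is
$$2a\,\partial_{\bar z}\nu+2\bar a\,\partial_z\bar\nu
+\partial_z(\eta\nu)+\partial_{\bar z}(\eta\bar\nu)
\,=\,4\operatorname{Re}\partial_{\bar z}q
\,=\,\sigma\operatorname{div}_\sigma\beta,$$
where the first equality uses $\partial_{\bar z}a=0$. So the mean of
$\mathcal L_Vh_a$ on the circles of $U$ is
$\operatorname{div}_\sigma\beta$.

It remains to estimate the flux of $\beta$. Let $\rho=|V|$, which is the
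distance from $x$ to $\tilde f(x)$. The triangle inequality gives
$|d\rho(v)|\le|v|+|df(v)|$. So by \eqref{eq:area} the conformally
invariant norm $\|d\rho\|_{L^2}$ is finite. At a puncture put
$z=e^{is-t}$, with $t\ge t_0>0$, so that $\sigma=(ds^2+dt^2)/4t^2$. By
Cauchy--Schwarz,
$$\int_0^{2\pi}\rho(s,T)\,ds\,\le\,
\int_0^{2\pi}\rho(s,t_0)\,ds+\sqrt{2\pi T}\,\|d\rho\|_{L^2}
\,=\,O(T^{1/2}).$$
By Lemma~\ref{lem:metric}, $|\beta|_\sigma$ is at most a constant times
$\rho$. The circle $t=T$ has length element $ds/2T$, so the flux of
$\beta$ across it is $O(T^{-1/2})$.

Now integrate \eqref{eq:point} over the part of $U$ lying above the
complement of the regions $t>T$. By the divergence theorem, the left side
tends to zero as $T\to\infty$. The lemma follows.
\end{proof}

We can now prove the theorem of \cite{BGG}.

\begin{thm}\label{thm:main}
For each $a\in Q=H^0(\bar X,K^2\otimes\xi)$, the parabolic Higgs bundle
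$(E,\theta_a)$ is stable of parabolic degree zero. If $h$ is the metric
on $X$ induced by its harmonic metric $H_a$, then:
\begin{enumerate}
\item the tensor $h_a=a+h+\bar a+a\bar a/h$ is a Riemannian metric;
\item this metric is complete with curvature $-4$, and every end of the
Riemann surface $X_a$ is a puncture;
\item the map $\Phi:Q\to\T$, $a\mapsto[h_a]$, is a bijection, and indeed
a homeomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Stability is Lemma~\ref{lem:stable}. Statements (1) and (2) follow from
Lemma~\ref{lem:metric}, since the ends of a complete hyperbolic surface
of finite area are cusps. We prove (3).

\emph{The map $\Phi$ is continuous.} If $b\to a$ in $Q$, then
$|b-a|_\sigma\to0$ uniformly, and so $u_b\to u_a$ uniformly by
Lemma~\ref{lem:scalar}. Hence $h_b\to h_a$ uniformly on $U$. Since $h_a$
is bounded away from zero on $U$, the dilatation of the identity
$X_a\to X_b$ tends to $1$.

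\emph{It is injective.} Suppose that $\Phi(a)=\Phi(b)$, and let
$f:X_b\to X_a$ be conformal and homotopic to the identity. Then $f$ is a
quasiconformal homeomorphism of $X$. A conformal class contains only one
complete metric of curvature $-4$, so $f^*h_a=h_b$. Apply
Lemma~\ref{lem:key} to $(a,f)$ and to $(b,f^{-1})$, and add. This gives
$$\int_U\big(\sqrt{h_a}-\sqrt{h_b}\,\big)^2\,\le\,0.$$
So $h_a=h_b$, and comparing the coefficients of $dz^2$ gives $a=b$.

\emph{It is proper.} Let $f:X\to X_a$ be $\kappa$-quasiconformal and
homotopic to the identity. Then
$$2\int_X|a|\,\le\,\int_X(h+|a|^2/h)\,=\,\int_Uh_a\,\le\,\int_Uf^*h_a,$$
the last step by Lemma~\ref{lem:key} and Cauchy--Schwarz. Using
\eqref{eq:area} and taking the infimum over $f$, we obtain
$$\int_X|a|\,\le\,\frac\pi4\,(2g-2+n)\,e^{2d_T(\Phi(0),\Phi(a))}.$$
The left side is a norm on the finite dimensional space $Q$, so $\Phi$ is
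proper.

The manifolds $Q$ and $\T$ have the same dimension, so the continuous
injection $\Phi$ is open, by invariance of domain. Its image is closed
because it is proper. As $\T$ is connected, $\Phi$ is a homeomorphism
onto $\T$.
\end{proof}

\noindent\textbf{Remark.}
The connection matrix in Lemma~\ref{lem:metric} takes values in
$\mathfrak{su}(1,1)$. On the universal cover it therefore equals
$G^{-1}dG$ for a map $G$ into $\mathrm{SU}(1,1)$. The map
$x\mapsto G(x)\cdot0$ into the unit disc is equivariant for the
monodromy, and it pulls $|d\zeta|^2/(1-|\zeta|^2)^2$ back to
$\omega\bar\omega=h_a$. So the monodromy of $(E,\theta_a)$ lifts the
Fuchsian representation which uniformizes $X_a$. This recovers the
description of Fuchsian representations given in \cite{BGG}.

\end{document}
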